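\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,latexsym}

\newtheorem{thm}{Theorem}[section]
\newtheorem{defn}[thm]{Definition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{remark}[thm]{Remark}
\newtheorem{assumption}[thm]{Assumption}
\numberwithin{equation}{section}

\newcommand{\pf}{\noindent{\bf Proof.} }
\def\qed{{\hfill $\Box$ \bigskip}}
\def\wh{\widehat}
\def\wt{\widetilde}
\def\E{{\mathbb E}}
\newcommand\bR{\mathbb{R}}
\newcommand\bH{\mathbb{H}}
\newcommand\bP{\mathbb{P}}
\newcommand\cB{\mathcal{B}}
\newcommand\cD{\mathcal{D}}
\newcommand\cF{\mathcal{F}}
\newcommand\cH{\mathcal{H}}
\newcommand\cL{\mathcal{L}}
\newcommand\cM{\mathcal{M}}
\newcommand\cP{\mathcal{P}}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}

\begin{document}

\title{\bf A short proof of the $L^p$-theory of non-divergence form SPDEs
with L\'evy noise}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

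\begin{abstract}
We give a short proof of unique solvability, in Sobolev spaces of any real
order, for second order SPDEs with random variable coefficients and L\'evy
noise. It yields the $L^2$ theorem in the 2010 preprint of Chen and Kim, and
their $L^p$ theorem for all values of the parameters for which that theorem is
true. For the remaining values we give counterexamples.
\end{abstract}

\section{Introduction}

Fix a complete probability space $(\Omega,\cF,\bP)$ with a filtration
$\{\cF_t\}$ such that $\cF_0$ contains the null sets, and write $\cP$ for the
predictable $\sigma$-field. Given independent real L\'evy processes
$Z^1,Z^2,\dots$ for this filtration, we study the Cauchy problem
\begin{equation}\label{spde}
du=(a^{ij}u_{x^ix^j}+b^iu_{x^i}+cu+f)\,dt
+(\sigma^{ik}u_{x^i}+\mu^ku+g^k)\,dZ^k_t,\qquad u(0)=u_0,
\end{equation}
on $[0,T]\times\bR^d$. The coefficients and the free terms may depend on
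$(\omega,t,x)$. We look for solutions with values in $H^{\gamma+2}_p$, where
$p\ge2$ and $\gamma\in\bR$.

For Wiener noise this theory is due to Krylov \cite{Kr99}. Chen and Kim
\cite{CK} adapted it to L\'evy noise in two theorems, one for $p=2$ and one for
$p>2$ and $\sigma=0$. (All our references to \cite{CK} are to the preprint of
July 2010. We make no claim about the later article \cite{CK14}.) For $p=2$ they
start from their paper \cite{CK12}, freeze the coefficients, rescale the equation
and the noise, and use a partition of unity in $H^\gamma_2$. For $p>2$ they use
an iterated Burkholder--Davis--Gundy inequality, Krylov's parabolic
Littlewood--Paley inequality, and the deterministic theory in $H^\gamma_p$ for all
$\gamma$. Both arguments quote a theorem on pointwise multipliers.

The theorem for $p>2$ cannot be proved as printed. It allows $g$ to have
$\gamma+1+\varepsilon$ derivatives for any $\varepsilon>0$, and {\em this is false
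when $\varepsilon<1-2/p$}. A jump of the noise restarts the equation from a new
initial value, so $g$ and $\mu u$ need the $\gamma+2-2/p$ derivatives that are
required of $u_0$. We prove the theorem in every case in which it is true, the
endpoint $\varepsilon=1-2/p$ included, and disprove it in all others.

The correct exponent is known. Mikulevicius and Pragarauskas \cite{MP1,MP2}
estimate the jump term in Besov spaces; see \cite{BH} for earlier results in real
interpolation spaces. Chang and Yang \cite{CY}, who credit Chen and Kim with the
range $\varepsilon>1-2/p$, reach the endpoint for the heat equation. They combine
the inequalities of Kunita and Krylov with a dyadic decomposition and a Hardy-type
inequality. Kim and Park \cite{KP} obtain the sharp exponent for variable
coefficients, and for time-fractional equations, by Littlewood--Paley theory.

What we offer is a simpler proof. All norms are measured with
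$\Lambda=(\lambda^2-\Delta)^{1/2}$ for one large $\lambda$, and there are two
steps.
\begin{enumerate}
\item The sharp estimate for the heat equation follows from It\^o's formula for a
real process and one use of the Riesz--Thorin theorem.
\item For a coefficient $\beta$, the operator
$\Lambda^\gamma\beta\Lambda^{-\gamma}$ tends to $\beta$ in norm as
$\lambda\to\infty$. This elementary fact removes the order $\gamma$ and all lower
order terms at once. For $p=2$ what remains is the energy inequality, and for $p>2$
it is the classical deterministic estimate in $W^{1,2}_p$.
\end{enumerate}
That deterministic estimate, Lemma \ref{det} below, is the only result on
differential equations that we quote. It is the case $\gamma=0$ of what \cite{CK}
quotes, and for $p=2$ we can do without it. No result on SPDEs, square functions
or pointwise multipliers is assumed, and the SPDE is never frozen, rescaled or
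localized.

The individual devices are not ours. Subtracting a solution of the stochastic heat
equation and using the method of continuity come from \cite{Kr99,CK}. A one-term
moment bound is used for the same purpose as here in \cite{KP}. For norms with a
large parameter see \cite{AV,Kr08}, for commutators and G\aa rding's inequality
see \cite{Ta}, and for the energy method see \cite{KR,Gy}.

Section 2 contains the statements and compares them with \cite{CK}. Section 3
treats the heat equation, Section 4 the general equation, and Section 5 the
counterexamples.

Our notation is as follows. Repeated indices $i,j$ are summed from $1$ to $d$, and
$k$ from $1$ to $\infty$. We write $D_iu=u_{x^i}$, $(u,v)=\int uv\,dx$ and
$[A,B]=AB-BA$. The norm of $\ell^2$ is $|\cdot|$, and $\|\cdot\|_q$ is the norm of
$L^q=L^q(\bR^d)$ for real or $\ell^2$-valued functions. Constants $N$ may change
from line to line, but never depend on $\lambda$.

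\section{Main results}

Fix $p\in[2,\infty)$, $\gamma\in\bR$ and $T>0$, and put
$$
\gamma_p:=\gamma+2-2/p .
$$
Let $\nu_k\ne0$ be the L\'evy measure of $Z^k$ and $\wt N^k$ its compensated jump
measure. As in \cite[Remark 2.3(ii)]{CK}, the $Z^k$ are pure jump martingales. For
drifts see Remark \ref{drift}.

\begin{assumption}\label{noise}
For every $k$ we have $Z^k_t=\int_{\bR}z\,\wt N^k(t,dz)$ and
$\wh c_k:=\wh c_{k,2}\vee\wh c_{k,p}<\infty$, where
$\wh c_{k,q}:=(\int|z|^q\,\nu_k(dz))^{1/q}$.
\end{assumption}

For a sequence $g=(g^k)$ let $\wh g$ be the sequence with entries
$\wh c_1g^1,\wh c_2g^2,\dots$. Let $H^\rho_p=(1-\Delta)^{-\rho/2}L^p$ and
$$
\bH^\rho_p(T)=L^p(\Omega\times[0,T],\cP;H^\rho_p),\qquad
U^{\gamma+2}_p=L^p(\Omega,\cF_0;H^{\gamma_p}_p).
$$
The space $\bH^\rho_p(T,\ell^2)$ consists of the predictable $g$ with finite norm
$(\E\int_0^T\|(1-\Delta)^{\rho/2}\wh g\|_p^p\,dt)^{1/p}$. Processes that agree
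$d\bP\times dt$-a.e.\ define the same element, and stochastic integrals are taken
of predictable representatives.

\begin{defn}
The space $\cH^{\gamma+2}_p(T)$ consists of those $u\in\bH^{\gamma+2}_p(T)$ for
which there are $u(0)\in U^{\gamma+2}_p$, $F\in\bH^\gamma_p(T)$ and
$G\in\bH^{\gamma+1}_p(T,\ell^2)$ such that, for each $\phi\in C_c^\infty(\bR^d)$,
almost surely
\begin{equation}\label{weak}
(u(t),\phi)=(u(0),\phi)+\int_0^t(F,\phi)\,ds+\int_0^t(G^k,\phi)\,dZ^k_s,
\qquad t\le T .
\end{equation}
This is written $du=F\,dt+G^k\,dZ^k_t$. The norm of $u$ in
$\cH^{\gamma+2}_p(T)$ is the sum of the norms of $u$, $u(0)$, $F$ and $G$ in these
four spaces.
\end{defn}

Let $B^0$ be the space of bounded Borel functions on $\bR^d$. Put $B^r=C^{r-1,1}$
for $r=1,2,\dots$, and $B^r=C^r$ for other $r>0$. The functions may be real or
$\ell^2$-valued. Call $r$ {\em admissible for} $\rho$ if $r>|\rho|$, or if
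$r=|\rho|$ is an integer.

\begin{assumption}\label{coef}
(i) The coefficients are $\cP\otimes\cB(\bR^d)$-measurable. The matrix
$a=(a^{ij})$ is symmetric and uniformly continuous in $x$, uniformly in
$(\omega,t)$.

(ii) For some $\delta\in(0,1]$ we have $(a^{ij}-\alpha^{ij})\ge\delta I$, where
$\alpha^{ij}=\frac12\sum_k\wh c_{k,2}^{\,2}\sigma^{ik}\sigma^{jk}$.

(iii) There are $K<\infty$, $r_1$ admissible for $\gamma$, and $r_2$ admissible for
$\gamma_p$, such that for all $\omega,t,i,j$
$$
|a^{ij}|_{B^{r_1}}+|b^i|_{B^{r_1}}+|c|_{B^{r_1}}
+|\wh\sigma^i|_{B^{r_2}}+|\wh\mu|_{B^{r_2}}\le K .
$$

(iv) If $p>2$, then $\sigma=0$.
\end{assumption}

We measure $\sigma^i$ and $\mu$ with the same weights as $g$, since otherwise
$\mu u$ need not be an integrand. The weights are not displayed in \cite{CK}. If
$\sup_k\wh c_k<\infty$, the unweighted bounds imply ours.

\begin{thm}\label{main}
Under Assumptions \ref{noise} and \ref{coef}, let $f\in\bH^\gamma_p(T)$,
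$g\in\bH^{\gamma_p}_p(T,\ell^2)$ and $u_0\in U^{\gamma+2}_p$. Then exactly one
$u\in\cH^{\gamma+2}_p(T)$ solves \eqref{spde}, and
\begin{equation}\label{est}
\|u\|_{\cH^{\gamma+2}_p(T)}\le C\left(\|f\|_{\bH^\gamma_p(T)}
+\|g\|_{\bH^{\gamma_p}_p(T,\ell^2)}+\|u_0\|_{U^{\gamma+2}_p}\right).
\end{equation}
The constant $C$ depends only on $d,p,\gamma,r_1,r_2,\delta,K,T$ and, when
$r_1=0$, on the modulus of continuity of $a$.
\end{thm}

\begin{thm}\label{sharp}
Let $p>2$, let $Z$ be a compound Poisson process of rate one with equally likely
jumps $\pm1$, and consider
\begin{equation}\label{example}
du=\Delta u\,dt+(\mu u+g)\,dZ_t,\qquad u(0)=u_0 .
\end{equation}
In each of the following classes there are data, depending only on $x$, for which
\eqref{example} has no solution in $\cH^{\gamma+2}_p(T)$:

(i) $\mu=u_0=0$, and $g\in H^\rho_p$ for all $\rho<\gamma_p$;

(ii) (if $\gamma_p>0$) $g=0$, $u_0$ is a Schwartz function, and $\mu\in B^r$ for
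all $r\ge0$ that are not admissible for $\gamma_p$.
\end{thm}

\begin{remark}\rm
(i) Since $\gamma_2=\gamma+1$, the case $p=2$ of Theorem \ref{main} is
\cite[Theorem 2.7]{CK}, without the hypothesis that $\sigma$ be uniformly
continuous.

(ii) In \cite[Theorem 2.9]{CK} one has $p>2$,
$g\in\bH^{\gamma+1+\varepsilon}_p(T,\ell^2)$ and $\mu\in B^r$ with
$r=|\gamma+1|+\kappa_0$, for arbitrary $\varepsilon,\kappa_0>0$. If
$\varepsilon\ge1-2/p$ and $r$ is admissible for $\gamma_p$, that statement follows
from Theorem \ref{main}. If $\varepsilon<1-2/p$, it contradicts Theorem
\ref{sharp}(i). If $r$ is not admissible, then $\gamma_p>0$ because
$\gamma_p>\gamma+1>-r$, and it contradicts Theorem \ref{sharp}(ii). The slip is in
\cite[Lemma 3.2]{CK}, whose proof needs a finite $q>p$ with
$1/p=(1-\varepsilon)/2+\varepsilon/q$. This forces $\varepsilon>1-2/p$.
\end{remark}

\section{The stochastic heat equation}

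Divide $Z^k$ by $\wh c_k$ and multiply $\sigma^{ik},\mu^k,g^k$ by $\wh c_k$. This
changes neither the equation nor $\alpha^{ij}$, so from now on $\wh c_k=1$.

For $\lambda\ge1$ define
$$
\Lambda=(\lambda^2-\Delta)^{1/2},\qquad S_t=e^{-t\Lambda^2},\qquad
R_0=\lambda\Lambda^{-1},\qquad R_j=D_j\Lambda^{-1}\quad(1\le j\le d).
$$
Thus $S_t$ is convolution with
$P_t(x)=e^{-\lambda^2t}(4\pi t)^{-d/2}e^{-|x|^2/4t}$, and $R_j^*=-R_j$ for $j\ge1$.
Comparing symbols gives
\begin{equation}\label{pyth}
R_0^2-R_jR_j=I
\end{equation}
and, with constants $c_\rho,c_\rho'$ that depend only on $\rho$,
\begin{equation}\label{sub}
\Lambda^{-\rho}=c_\rho\int_0^\infty t^{\rho/2}S_t\,\frac{dt}t\quad(\rho>0),\qquad
\Lambda^{\rho}=c'_\rho\int_0^\infty t^{-\rho/2}(I-S_t)\,\frac{dt}t\quad(0<\rho<2).
\end{equation}
Let $1<q<\infty$. The first formula shows that $\Lambda^{-\rho}$ has norm at most
$\lambda^{-\rho}$ on $L^q$. By Mikhlin's theorem the $R_j$ are bounded on $L^q$,
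and by dilation their norms do not depend on $\lambda$. For fixed $\lambda$,
$\|\Lambda^\rho\cdot\|_q$ is an equivalent norm on $H^\rho_q$. These facts also
hold for $\ell^2$-valued functions, by the Marcinkiewicz--Zygmund theorem. We write
$$
\tn{u}_\rho=\Big(\E\int_0^T\|\Lambda^\rho u\|_p^p\,dt\Big)^{1/p},\qquad
\cD=\tn{f}_\gamma+\tn{g}_{\gamma_p}+\big(\E\|\Lambda^{\gamma_p}u_0\|_p^p\big)^{1/p}.
$$

The first lemma is the deterministic estimate that we quote.

\begin{lemma}\label{det}
Let $a(t,x)$ be non-random, measurable, symmetric and uniformly continuous in $x$
uniformly in $t$, with $a\ge\delta I$ and $|a^{ij}|\le K$. There are $\lambda_0\ge1$
and $N$, depending only on $d,p,\delta,K$ and the modulus of continuity, such that
$$
\|\Lambda^2z\|_{L^p((0,T)\times\bR^d)}\le
N\|z_t-a^{ij}z_{x^ix^j}+\lambda^2z\|_{L^p((0,T)\times\bR^d)}
$$
whenever $\lambda\ge\lambda_0$, $z\in W^{1,2}_p((0,T)\times\bR^d)$ and $z(0)=0$.
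\end{lemma}

See \cite{Kr07,Kr08}, or apply \cite[Proposition 2.4]{Do} to $z$ extended by zero
to $t<0$. For $p=2$ we need only $a=I$, where it suffices to multiply
$z_t+\Lambda^2z$ by $\Lambda^2z$ and integrate.

The next lemma is a Bichteler--Jacod inequality; compare \cite[Lemma 3.1]{MPR}.

\begin{lemma}\label{moment}
If $h$ is predictable and $\ell^2$-valued, and the right side below is finite, then
$$
\E\sup_{t\le T}\Big|\int_0^th^k\,dZ^k_s\Big|^p\le N(p,T)\,\E\int_0^T|h|^p\,ds .
$$
\end{lemma}

\pf We may assume that only finitely many $h^k$ are non-zero. Call the integral
$X_t$, and let $\tau$ be the first time $t$ at which $\sup_{s\le t}|X_s|\ge n$. By
Taylor's formula,
$$
0\le|x+y|^p-|x|^p-p|x|^{p-2}xy\le N(|x|^{p-2}y^2+|y|^p).
$$
Independent L\'evy processes have no common jumps, so It\^o's formula gives
$$
\E|X_{t\wedge\tau}|^p
\le N\,\E\int_0^{t\wedge\tau}\sum_k\big(|X_s|^{p-2}|h^k|^2+|h^k|^p\big)ds
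\le N\,\E\int_0^{t\wedge\tau}\big(|X_s|^p+|h|^p\big)ds<\infty .
$$
Apply Gronwall's lemma, let $n\to\infty$, and use Doob's inequality. \qed

Call a process {\em elementary} if it is a finite sum of terms
$h(\omega,t)\varphi(x)$, with $h$ bounded and predictable and $\varphi$ a Schwartz
function. For sequences we also require that only finitely many entries be
non-zero, and for initial values that $h$ be $\cF_0$-measurable. Elementary
elements are dense in $\bH^\rho_p(T)$, $\bH^\rho_p(T,\ell^2)$ and $U^{\gamma+2}_p$.

For elementary $G$, apply Lemma \ref{moment} to $(1-\Delta)^{\gamma/2}G(\cdot,x)$
and integrate in $x$. This shows that $\int_0^tG^k\,dZ^k_s$ extends to all
$G\in\bH^\gamma_p(T,\ell^2)$ as a c\`adl\`ag $H^\gamma_p$-valued process which
depends continuously on $G$. Hence \eqref{weak} is an identity between such
processes, and it is preserved when $u,u(0),F,G$ converge in their norms.

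The third lemma is a semigroup form of the classical embedding
$L^p\subset B^0_{pp}$ for $p\ge2$.

\begin{lemma}\label{trace}
For real or $\ell^2$-valued $h\in L^p$,
$$
\int_0^\infty\|\Lambda^{2/p}S_th\|_p^p\,dt\le N(d,p)\|h\|_p^p .
$$
\end{lemma}

\pf Put $Qh(t,x)=t^{1/p}\Lambda^{2/p}S_th(x)$. We must bound $Q$ from $L^q$ to
$L^q(dx\,dt/t)$ for $q=p$. By the Riesz--Thorin theorem it is enough to do so for
$q=2$ and $q=\infty$. For $q=2$ use Plancherel's theorem and the fact that
$\int_0^\infty(ty)^{2/p}e^{-2ty}\,dt/t$ is finite and independent of $y>0$. For
$q=\infty$ note that $\|P_t\|_1\le1$ and $\|\partial_tP_t\|_1\le N/t$. So by
\eqref{sub},
$$
t^{1/p}\|\Lambda^{2/p}P_t\|_1
\le N\int_0^\infty\Big(\frac ts\Big)^{1/p}\|P_t-P_{t+s}\|_1\frac{ds}s
\le N\int_0^\infty\Big(\frac ts\Big)^{1/p}\Big(1\wedge\frac st\Big)\frac{ds}s ,
$$
which is finite and independent of $t$. \qed

\begin{thm}\label{heat}
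Let $f,g,u_0$ be as in Theorem \ref{main}, and let $\lambda\ge\lambda_0$. The
problem
$$
dv=(\Delta v-\lambda^2v+f)\,dt+g^k\,dZ^k_t,\qquad v(0)=u_0,
$$
has a solution $v\in\cH^{\gamma+2}_p(T)$ with $\tn{v}_{\gamma+2}\le N(d,p,T)\,\cD$.
\end{thm}

\pf By linearity and density we may take the data elementary. Let
$v=v_1+v_2+v_3$, where
$$
v_1=S_tu_0,\qquad v_2=\int_0^tS_{t-s}f(s)\,ds,\qquad
v_3=\int_0^tS_{t-s}g^k(s)\,dZ^k_s .
$$
The first two terms solve their parts of the equation by Duhamel's formula. For the
third, take a term $h\varphi$ of $g^k$ and put $X_t=\int_0^th\,dZ^k_s$. Integration
by parts shows that its contribution is
$y=X_t\varphi-\int_0^tS_{t-s}\Lambda^2(X_s\varphi)\,ds$. So
$(y-X\varphi)_t=-\Lambda^2y$, as required.

Lemma \ref{trace} with $h=\Lambda^{\gamma_p}u_0$ bounds $v_1$. Lemma \ref{det} with
$a=I$ and $z=\Lambda^\gamma v_2$ bounds $v_2$. Finally, by Lemma \ref{moment} for
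fixed $(t,x)$, Fubini's theorem and Lemma \ref{trace},
$$
\tn{v_3}_{\gamma+2}^p\le N\,\E\int_0^T\!\!\int_s^T
\|\Lambda^{2/p}S_{t-s}\Lambda^{\gamma_p}g(s)\|_p^p\,dt\,ds
\le N\tn{g}_{\gamma_p}^p .
$$
\qed

\section{Proof of Theorem \ref{main}}

We begin with two lemmas on operators in $L^q$, $1<q<\infty$. Write $A\approx B$ if
$A-B$ is bounded for every $\lambda\ge1$ and its norm tends to $0$ as
$\lambda\to\infty$. A function $\beta$ is identified with the operator of
multiplication by $\beta$. If $\beta$ is $\ell^2$-valued, this may mean either
$v\mapsto(\beta^kv)_k$ or its adjoint $v\mapsto\beta^kv^k$. The proofs are the same
in all cases.

The commutator $[S_t,\beta]$ has kernel $P_t(x-y)(\beta(y)-\beta(x))$, and
$[D_jS_t,\beta]$ has the same kernel with $D_jP_t$ in place of $P_t$. So if
$|\beta(x)-\beta(y)|\le M|x-y|^\eta$ with $0<\eta\le1$, Young's inequality gives
\begin{equation}\label{comm}
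\|[S_t,\beta]\|+t^{1/2}\|[D_jS_t,\beta]\|\le NMt^{\eta/2}e^{-\lambda^2t}.
\end{equation}

\begin{lemma}\label{riesz}
If $\beta$ is bounded and uniformly continuous, then $R_j\beta\approx\beta R_j$ for
$0\le j\le d$. The rate depends only on $d,q$ and the modulus of continuity of
$\beta$.
\end{lemma}

\pf For Lipschitz $\beta$, insert \eqref{comm} with $\eta=1$ into the formula
\eqref{sub} for $\Lambda^{-1}$. This gives $\|[R_j,\beta]\|\le NM/\lambda$. In
general, approximate $\beta$ uniformly by its mollifications, and recall that
$\|R_j\|$ does not depend on $\lambda$. \qed

\begin{lemma}\label{conj}
If $r$ is admissible for $\rho$ and $\beta\in B^r$, then
$$
\beta_{(\rho)}:=\Lambda^\rho\beta\Lambda^{-\rho}\approx\beta .
$$
The bound and the rate depend only on $d,q,\rho,r$ and $|\beta|_{B^r}$. In
particular, multiplication by $\beta$ extends from Schwartz functions to a bounded
operator on $H^\rho_q$.
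\end{lemma}

\pf Taking adjoints replaces $\rho$ by $-\rho$, and the case $\rho=0$ is trivial.
So let $\rho>0$.

If $\rho<1$, put $\eta=r\wedge1>\rho$. Since
$\beta_{(\rho)}-\beta=[\Lambda^\rho,\beta]\Lambda^{-\rho}$, \eqref{sub} and
\eqref{comm} yield
$$
\|\beta_{(\rho)}-\beta\|\le
N\lambda^{-\rho}\int_0^\infty t^{(\eta-\rho)/2}e^{-\lambda^2t}\,\frac{dt}t
=N\lambda^{-\eta}.
$$

If $\rho\ge1$, we use induction on its integer part. Writing
$\Lambda^\rho=(\lambda R_0-R_jD_j)\Lambda^{\rho-1}$ and using the product rule, we
find
$$
\beta_{(\rho)}=R_0\beta_{(\rho-1)}R_0-R_j\beta_{(\rho-1)}R_j
-R_j(\beta_{x^j})_{(\rho-1)}\Lambda^{-1}.
$$
Both $r$ and $r-1$ are admissible for $\rho-1$, and $\beta_{x^j}\in B^{r-1}$. Hence
$\beta_{(\rho-1)}\approx\beta$, and the last term has norm at most $N/\lambda$.
Since $\beta$ is Lipschitz, Lemma \ref{riesz} and \eqref{pyth} give
$\beta_{(\rho)}\approx\beta(R_0^2-R_jR_j)=\beta$. \qed

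\noindent{\bf Proof of Theorem \ref{main}.}
Let $\cL=a^{ij}D_iD_j+b^iD_i+c$ and $\cM=\sigma^iD_i+\mu$. By Lemma \ref{conj} with
$q=p$, uniformly in $(\omega,t)$,
\begin{equation}\label{AB}
\begin{aligned}
A&:=\Lambda^\gamma\cL\Lambda^{-\gamma-2}
=a^{ij}_{(\gamma)}R_iR_j+b^i_{(\gamma)}R_i\Lambda^{-1}+c_{(\gamma)}\Lambda^{-2}
\approx a^{ij}R_iR_j,\\
B&:=\Lambda^{\gamma_p}\cM\Lambda^{-\gamma-2}
=\sigma^i_{(\gamma_p)}R_i+\mu_{(\gamma_p)}\Lambda^{-2/p}\approx\sigma^iR_i .
\end{aligned}
\end{equation}
In the second line we used that either $\gamma_p=\gamma+1$ or $\sigma=0$. In
particular, $\cL$ and $\cM$ map $\bH^{\gamma+2}_p(T)$ boundedly into
$\bH^\gamma_p(T)$ and $\bH^{\gamma_p}_p(T,\ell^2)$ respectively.

Multiplying $u,f,g$ by $e^{-\lambda^2t}$ turns \eqref{spde} into
\begin{equation}\label{damped}
du=(\cL u-\lambda^2u+f)\,dt+(\cM^ku+g^k)\,dZ^k_t,\qquad u(0)=u_0 .
\end{equation}
We first show that, for large $\lambda$, every solution $u\in\cH^{\gamma+2}_p(T)$
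of \eqref{damped} satisfies
\begin{equation}\label{apriori}
\tn{u}_{\gamma+2}\le N\cD .
\end{equation}
Below, $o(1)$ tends to $0$ as $\lambda\to\infty$, at a rate that depends only on the
quantities listed in the theorem.

\medskip
{\bf Step 1: \eqref{apriori} for $p>2$.} Here $B\approx0$. Let $v$ be given by
Theorem \ref{heat} with $\cM u+g$ in place of $g$. Then
$$
\tn{v}_{\gamma+2}\le N\cD+o(1)\tn{u}_{\gamma+2}.
$$
The stochastic integrals cancel in $u-v$. So for almost every $\omega$ the function
$z=\Lambda^\gamma(u-v)$ lies in $W^{1,2}_p$, vanishes at $t=0$, and satisfies
$$
z_t-a^{ij}z_{x^ix^j}+\lambda^2z
=(A-a^{ij}R_iR_j)\Lambda^2z+(A-R_jR_j)\Lambda^{\gamma+2}v .
$$
Applying Lemma \ref{det} for each such $\omega$, and then \eqref{AB}, we get
$$
\tn{u-v}_{\gamma+2}\le o(1)\tn{u-v}_{\gamma+2}+N\tn{v}_{\gamma+2}.
$$
For large $\lambda$ these two inequalities imply \eqref{apriori}.

\medskip
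{\bf Step 2: \eqref{apriori} for $p=2$.} Let $F$ and $G^k$ be the coefficients of
$dt$ and $dZ^k_t$ in \eqref{damped}, and put $w=\Lambda^{\gamma+2}u$. Then
\begin{equation}\label{energy}
0\le\E\|\Lambda^{\gamma+1}u_0\|_2^2
+\E\int_0^T\Big(2(w,\Lambda^\gamma F)+\|\Lambda^{\gamma+1}G\|_2^2\Big)dt .
\end{equation}
Indeed, for a Schwartz function $\phi$, It\^o's formula gives
$$
0\le\E(u(T),\phi)^2=\E(u_0,\phi)^2
+\E\int_0^T\Big(2(u,\phi)(F,\phi)+\sum_k(G^k,\phi)^2\Big)dt .
$$
Take $\phi=S_\varepsilon\Lambda^{\gamma+1}e_n$, where $\{e_n\}$ is the Hermite basis
of $L^2$, sum over $n$, and let $\varepsilon\downarrow0$.

Now $\Lambda^\gamma F=(A-R_0^2)w+\Lambda^\gamma f$ and
$\Lambda^{\gamma+1}G=Bw+\Lambda^{\gamma+1}g$. By \eqref{AB} and Lemma \ref{riesz},
$A\approx R_ia^{ij}R_j$. So the part of the integrand in \eqref{energy} that is
quadratic in $w$ equals
$$
-2\big((a^{ij}-\alpha^{ij})R_iw,R_jw\big)-2\|R_0w\|_2^2+o(1)\|w\|_2^2 .
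$$
By \eqref{pyth}, $\sum_{j=0}^d\|R_jw\|_2^2=\|w\|_2^2$. Hence this part is at most
$-\delta\|w\|_2^2$ for large $\lambda$. Applying the Cauchy--Schwarz inequality to
the other terms, we obtain
$\delta\tn{u}_{\gamma+2}^2\le N\cD\tn{u}_{\gamma+2}+N\cD^2$, and \eqref{apriori}
follows.

\medskip
{\bf Step 3: existence.} For $\theta\in[0,1]$ let $(E_\theta)$ be problem
\eqref{damped} with $\theta\cL+(1-\theta)\Delta$ and $\theta\cM$ in place of $\cL$
and $\cM$. These operators satisfy Assumption \ref{coef} uniformly in $\theta$,
because
$$
\theta a+(1-\theta)I-\theta^2\alpha\ge\theta(a-\alpha)+(1-\theta)I\ge\delta I .
$$
So we can fix $\lambda\ge\lambda_0$ such that \eqref{apriori} holds for all $\theta$
with the same $N$. In particular, solutions are unique.

Suppose that $(E_{\theta_0})$ is solvable for all data. By Theorem \ref{heat} this
is so for $\theta_0=0$. For $y\in\bH^{\gamma+2}_p(T)$ let $\Phi y$ solve
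$(E_{\theta_0})$ with free terms
$$
f+(\theta-\theta_0)(\cL-\Delta)y\qquad\hbox{and}\qquad g+(\theta-\theta_0)\cM y .
$$
By \eqref{apriori} and \eqref{AB},
$\tn{\Phi y-\Phi y'}_{\gamma+2}\le N|\theta-\theta_0|\,\tn{y-y'}_{\gamma+2}$. If
$|\theta-\theta_0|\le1/(2N)$, then $\Phi$ has a fixed point, and it solves
$(E_\theta)$. After finitely many steps we reach $\theta=1$.

Since $\lambda$ is now fixed, \eqref{apriori} bounds the norm in
$\bH^{\gamma+2}_p(T)$ of the solution of \eqref{spde} by the right side of
\eqref{est}. The norms of $\cL u+f$ and $\cM u+g$ are then bounded by \eqref{AB},
as $\gamma_p\ge\gamma+1$. \qed

\begin{remark}\label{drift}\rm
One may add drifts $m_kt$ to the $Z^k$ if $\sum_k(m_k/\wh c_k)^2<\infty$, with $C$
depending on this sum. After our normalization this replaces $f$ by $f+m_kg^k$ and
$\cL$ by $\cL+m_k\cM^k$. The operator $A$ changes by
$\Lambda^{\gamma-\gamma_p}m_kB^k\approx0$, so the proof is unaffected.
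\end{remark}

\section{Proof of Theorem \ref{sharp}}

Fix a real Schwartz function $\varphi\ne0$ whose Fourier transform is supported in
the unit ball, and put $\varphi_n=e^{\mathrm{i}nx^1}\varphi$. For $\rho\in\bR$ and
$1<q<\infty$,
\begin{equation}\label{packet}
\|e^{-t\Delta}\varphi_n\|_{H^\rho_q}\le N|n|^\rho,\qquad |n|\ge1,\quad0\le t\le n^{-2}.
\end{equation}
This holds because each derivative of
$|n|^{-\rho}(1+|\xi|^2)^{\rho/2}e^{t|\xi|^2}$ is bounded on the unit ball centred at
$(n,0,\dots,0)$, uniformly in such $n$ and $t$.

Consider the Weierstrass series
$$
W(x)=\sum_{l\ge1}2^{-l\gamma_p}\cos(2^lx^1),
$$
which is a tempered distribution. By \eqref{packet} with $t=0$,
$W\varphi\in H^\rho_p$ for all $\rho<\gamma_p$. If $\gamma_p>0$, then $W\in B^r$ for
$0\le r<\gamma_p$, by summing the norms of the terms. If in addition $\gamma_p$ has
fractional part $\eta>0$, then $W\in B^{\gamma_p}$, since
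$\sum_l2^{-l\eta}(1\wedge2^l|x-y|)\le N|x-y|^\eta$. We may therefore take
$g=W\varphi$ in (i), and $\mu=W$, $u_0=\varphi$ in (ii).

We claim that if $\psi$ is a Schwartz function with $(\psi,\varphi)\ne0$, then
\begin{equation}\label{blow}
\liminf_{t\downarrow0}\,t^{1/p}\|e^{t\Delta}(W\psi)\|_{H^{\gamma+2}_p}>0 .
\end{equation}
Let $n=2^m$. The Fourier transform of $\psi\varphi$ decreases rapidly, and
$|2^m\pm2^l|\ge2^{(m\vee l)-1}$ unless $2^m\pm2^l=0$. Hence
$n^{\gamma_p}(W\psi,\varphi_n)\to\frac12(\psi,\varphi)$ as $m\to\infty$. On the other
hand, choose $m$ with $1/4<tn^2\le1$. Then by \eqref{packet} with $\rho=-\gamma-2$
and $q=p/(p-1)$,
$$
n^{\gamma_p}|(W\psi,\varphi_n)|
=n^{\gamma_p}|(e^{t\Delta}(W\psi),e^{-t\Delta}\varphi_n)|
\le Nt^{1/p}\|e^{t\Delta}(W\psi)\|_{H^{\gamma+2}_p}.
$$
This proves \eqref{blow}.

Suppose now that $u\in\cH^{\gamma+2}_p(T)$ solves \eqref{example}. Between the jumps
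of $Z$ it solves the heat equation. In particular, up to and including the first
jump time $\tau$, it has the predictable representative $e^{t\Delta}u_0$. With
positive probability, $\tau<T$ and there is no other jump in $[0,T]$. On this event
$$
u(t)=e^{t\Delta}u_0\pm e^{(t-\tau)\Delta}\big(\mu e^{\tau\Delta}u_0+g\big)
=e^{t\Delta}u_0\pm e^{(t-\tau)\Delta}(W\psi),\qquad\tau<t\le T .
$$
Here $\psi=\varphi$ in case (i) and $\psi=e^{\tau\Delta}\varphi$ in case (ii). In
both cases $(\psi,\varphi)>0$. So \eqref{blow} gives
$\int_0^T\|u\|^p_{H^{\gamma+2}_p}\,dt=\infty$ on this event, a contradiction. \qed

\end{document}
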